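\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=false,pdfborder={0 0 0}]{hyperref}

\newtheorem{mthm}{Theorem}
\renewcommand\themthm{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\met}{\langle\cdot,\cdot\rangle}
\newcommand{\zsp}{\mathbf{0}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frr}{\mathfrak{r}}
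\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gs}{\frg_{\rm s}}

\begin{document}

\title[Strong invariance of nil-invariant forms]{A short proof of strong invariance for nil-invariant bilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\frg$ be a finite-dimensional real Lie algebra with a nil-invariant symmetric bilinear form. By a theorem of Baues, Globke and Zeghib, the solvable radical and the non-compact simple factors of $\frg$ act on $\frg$ by skew operators. We prove this in a few lines, using polarization and the Fitting decomposition of one operator. The solvable case, on which the original proof depends, is not assumed and comes out as a special case. We also give a short proof of their structure theorem for relative index at most two, which needs no classification of metric Lie algebras.
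\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}
\label{sec:intro}

A symmetric bilinear form $\met$ on a finite-dimensional Lie algebra $\frg$ is \emph{invariant} if every operator $\ad(X)$, $X\in\frg$, is skew for it. It is \emph{nil-invariant} if every nilpotent operator in the algebraic hull of $\ad(\frg)$ is skew for it. Baues, Globke and Zeghib \cite{BGZ} proved that any gap between these two conditions is due to the compact simple factors of $\frg$. The purpose of this note is to give a short and self-contained proof of their theorem.

\medskip

\paragraph{\emph{Nil-invariant forms and isometry groups}}
When a Lie group acts isometrically on a pseudo-Riemannian manifold of finite volume, each orbit map pulls the metric back to a nil-invariant form on the Lie algebra \cite[Section 2]{BGZ}. A weaker property, invariance under the nilradical, already plays a part in the work of Adams and Stuck \cite{AS} and Zeghib \cite{zeghib} on Lorentzian isometry groups.

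Nil-invariance was introduced by Baues and Globke, who showed that it implies invariance if $\frg$ is solvable \cite[Theorem 1.2]{BG}. Their proof proceeds by successive reductions along totally isotropic central ideals. A shorter one, based on Cartan subalgebras and the openness of the set of regular elements, is given in \cite[Appendix B]{BGZ}. The theorem for arbitrary $\frg$ is derived from the solvable case in \cite[Section 5]{BGZ}, and it is taken up again in \cite{BGZ2,BGZ3}. We know of no other proof.

\subsection{Main results and structure of the paper}
Fix a Levi decomposition
\[
\frg=(\frk\times\frs)\ltimes\frr ,
\]
in which $\frr$ is the solvable radical, $\frk$ collects the simple factors of compact type, and $\frs$ collects the other simple factors. Let $\gs$ be the ideal $\frs\ltimes\frr$. Section \ref{sec:metric} lists the standard facts that we use, and explains what $\frk$ and $\frs$ mean over fields other than $\RR$.

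\subsection*{Strong invariance}
In Section \ref{sec:invariance} we prove the main theorem of \cite{BGZ}, together with its complex version.

\begin{mthm}[{\cite[Theorem A]{BGZ}}]\label{mthm:invariance}
Suppose $\met$ is a nil-invariant symmetric bilinear form on a finite-dimensional Lie algebra $\frg$ over $\RR$, or over any field of characteristic zero. Then:
\begin{enumerate}
\item For every $X\in\frg$, the operator $\ad(X)$ is skew on $\gs$.
\item For every $X\in\gs$, the operator $\ad(X)$ is skew on $\frg$.
\end{enumerate}
\end{mthm}

\begin{mcor}[{\cite[Corollary B]{BGZ}, \cite[Theorem 1.2]{BG}}]\label{mcor:invariant}
If $\frg$ is complex or solvable, then all nil-invariant symmetric bilinear forms on $\frg$ are invariant.
\end{mcor}

The content of the theorem is that $\ad(X)$ is skew for $X\in\frr$. By polarization, this amounts to the identity
\[
\langle [X,Y],Y\rangle=0\qquad\text{for all } X\in\frr,\ Y\in\frg .
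\]
The identity is linear in $X$. So rather than decompose $\frg$ under $X$, we fix the test vector $Y$ and decompose $X$ under $\ad(Y)$. Each of the two Fitting components of $X$ then satisfies the identity directly by nil-invariance.

The computation for these two components has a close predecessor. It is the diagonal case of the one in \cite[Lemma 5.4]{BGZ}, where it is shown that a subalgebra $\frh$ is orthogonal to $[Y,\gs]$ for every $Y$ centralizing $\frh$. In the proof of \cite[Theorem A]{BGZ} this is applied to $\frh=\frk$, as a last step, to treat the terms which remain after the solvable case has been invoked. Our observation is that the case $\frh=\RR Y$, once polarized, does all the work. The solvable theorem then drops out of the proof, and so do Cartan subalgebras, regular elements, complete reducibility and the orthogonality relations of \cite[Lemma 5.3]{BGZ}.

\subsection*{Structure for small index}
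Let $\frg$ be real and let $\frg^\perp$ be the kernel of $\met$. The \emph{relative index} $\ell$ is the largest dimension of a totally isotropic subspace of $\frg/\frg^\perp$. The form is \emph{effective} if $\zsp$ is the only ideal of $\frg$ inside $\frg^\perp$. The classifications for index one and two in \cite{BGZ} rest on the following consequence of Theorem \ref{mthm:invariance}, for which Section \ref{sec:smallindex} provides a short proof as well.

\begin{mthm}[{\cite[Theorem D]{BGZ}}]\label{mthm:smallindex}
Suppose $\met$ is an effective nil-invariant symmetric bilinear form with $\ell\leq2$ on a finite-dimensional real Lie algebra $\frg$. Then:
\begin{enumerate}
\item $\frk$, $\frs$ and $\frr$ are ideals, so that $\frg=\frk\times\frs\times\frr$.
\item $\frg^\perp\subseteq\frk\times\frz(\frr)$ and $\frg^\perp\cap\frr=\zsp$.
\item $\frs$ is orthogonal to $\frk\times\frr$, and $\frk$ is orthogonal to $[\frr,\frr]$.
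\end{enumerate}
\end{mthm}

We keep the plan of \cite[Section 6]{BGZ}, which is to bound the codimension of $\frb^\perp$ for a totally isotropic ideal $\frb$, and to show that the Levi subalgebra moves suitable submodules into totally isotropic ones. There the plan is carried out with transporter algebras, a list of subalgebras of small codimension in compact Lie algebras, a classification of skew pairings, and the classification of metric Lie algebras of index two due to Kath and Olbrich \cite{KO}. We replace these by an induction along the derived series of $\frr$ and the fact that a semisimple Lie algebra has no one-dimensional orbits in a linear representation.

\subsection*{Notations and conventions}
All Lie algebras and modules have finite dimension over a field $\kk$ of characteristic zero. We write $\frn$ for the nilradical of $\frg$ and $\frz(\frr)$ for the center of $\frr$. The nilpotent part in the Jordan decomposition of an operator $\varphi$ is $\varphi_{\rm n}$. Unless another space is named, $\ad(X)$ acts on all of $\frg$. Numbered references to \cite{BG} and \cite{BGZ} follow the arXiv versions. No result of these two papers is used in our proofs.

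\section{Metric Lie algebras}
\label{sec:metric}

\subsection{Skew operators and nil-invariance}
An operator $\varphi$ is \emph{skew} on a $\varphi$-stable subspace $W\subseteq\frg$ if $\langle\varphi Y,Z\rangle=-\langle Y,\varphi Z\rangle$ for all $Y,Z\in W$. As $\met$ is symmetric, polarization shows that this is equivalent to
\begin{equation}\label{eq:polar}
\langle\varphi Y,Y\rangle=0\qquad\text{for all }Y\in W .
\end{equation}
The elements $X$ for which $\ad(X)$ is skew on $\frg$ form a subalgebra $\inv(\frg,\met)$.

The \emph{algebraic hull} of $\ad(\frg)$ is the smallest algebraic Lie subalgebra of $\mathfrak{gl}(\frg)$ containing it. An algebraic Lie algebra contains the Jordan parts of its elements \cite[Theorem 4.4]{borel}. Hence, for a nil-invariant form,
\begin{equation}\label{eq:nilinv}
\ad(Y)_{\rm n}\text{ is skew on $\frg$ for every }Y\in\frg .
\end{equation}
This condition, which is the definition adopted in \cite{BG}, is all that we use.

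\subsection{The Levi decomposition}
We need two textbook facts. First, derivations of $\frg$ map $\frr$ into $\frn$ \cite[Theorem III.7]{jacobson}, so that
\begin{equation}\label{eq:radical}
[\frg,\frr]\subseteq\frn .
\end{equation}

Second, call a simple Lie algebra \emph{isotropic} if it has an element $H\neq0$ whose adjoint operator is diagonalizable over $\kk$. Every complex simple Lie algebra is isotropic. A real one is isotropic exactly when it is not of compact type, and then $H$ can be any non-zero element of the summand $\frp$ in a Cartan decomposition \cite[Chapter VI]{knapp}. Over a general field, $\frs$ is by definition the product of the isotropic simple factors of the Levi subalgebra, and $\frk$ is the product of the others.

\section{Nil-invariant symmetric bilinear forms}
\label{sec:invariance}

Throughout this section, $\met$ is symmetric and satisfies \eqref{eq:nilinv}. The first lemma is standard (compare \cite[Lemmas 5.1 and 5.2]{BGZ}).

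\begin{lem}\label{lem:nilpotent}
The subalgebra $\inv(\frg,\met)$ contains $\frn$ and $\frs$.
\end{lem}

\begin{proof}
By \eqref{eq:nilinv}, it contains every $E$ with $\ad(E)$ nilpotent, and so it contains $\frn$.

Let $\frs_1$ be a simple factor of $\frs$, and choose $0\neq H\in\frs_1$ with $\ad(H)$ diagonalizable on $\frs_1$. If $E\in\frs_1$ is an eigenvector with eigenvalue $c\neq0$, then $[\ad(H),\ad(E)^j]=jc\,\ad(E)^j$ for all $j$. Since $[\ad(H),\,\cdot\,]$ has only finitely many eigenvalues, $\ad(E)$ is nilpotent. These eigenvectors generate a non-zero subalgebra of $\frs_1$, which is normalized by the zero eigenspace too. It is therefore an ideal of $\frs_1$, and hence equal to $\frs_1$.
\end{proof}

\begin{lem}\label{lem:key}
If $X\in\frr$ and $Y\in\frg$, then $\langle[X,Y],Y\rangle=0$.
\end{lem}

\begin{proof}
The Fitting decomposition of $\frr$ under $\ad(Y)$ gives $X=X_0+X_1$, where $X_0$ is annihilated by a power of $\ad(Y)$ and $X_1\in[Y,\frr]$. By \eqref{eq:radical} we have $X_1\in\frn$. So $\ad(X_1)$ is skew, and
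\[
\langle[X_1,Y],Y\rangle=0 .
\]
Both $X_0$ and $Y$ lie in the generalized null space of $\ad(Y)$, where $\ad(Y)$ coincides with the skew operator $\ad(Y)_{\rm n}$. Thus
\[
\langle[Y,X_0],Y\rangle=-\langle X_0,[Y,Y]\rangle=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm:invariance}]
By Lemma \ref{lem:key} and \eqref{eq:polar}, $\frr\subseteq\inv(\frg,\met)$. Together with Lemma \ref{lem:nilpotent}, this is (2). For $X\in\frg$ and $Y\in\gs$, part (2) gives
\[
\langle[X,Y],Y\rangle=-\langle\ad(Y)X,Y\rangle=\langle X,[Y,Y]\rangle=0 ,
\]
and (1) follows from \eqref{eq:polar}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mcor:invariant}]
In both cases $\frk=\zsp$, that is, $\gs=\frg$.
\end{proof}

\section{Lie algebras of small relative index}
\label{sec:smallindex}

From now on $\frg$ is real, $\met$ is nil-invariant, and $\frf=\frk\times\frs$. Part (2) of Theorem \ref{mthm:invariance} can be written as
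\begin{equation}\label{eq:assoc}
\langle[X,U],Y\rangle=\langle X,[U,Y]\rangle\qquad\text{for all }U\in\gs\text{ and }X,Y\in\frg .
\end{equation}
In particular,
\begin{equation}\label{eq:kernel}
[\gs,\frg^\perp]\subseteq\frg^\perp\cap\gs .
\end{equation}

\subsection{Totally isotropic ideals}
We begin with a standard fact on representations.

\begin{lem}\label{lem:orbit}
Let $w$ be a vector in a module for the semisimple Lie algebra $\frf$. If $\dim\frf w\leq1$, then $\frf w=\zsp$.
\end{lem}

\begin{proof}
The hypothesis persists under complexification and under passage to subalgebras. A complex semisimple Lie algebra is spanned by the copies of $\fsl_2(\CC)$ attached to its roots, so we may assume $\frf=\fsl_2(\CC)$. If $\frf w\neq\zsp$, the annihilator of $w$ is a two-dimensional subalgebra, hence a Borel subalgebra. Then $w$ is a highest weight vector of weight zero in a finite-dimensional module. Such a vector spans a trivial submodule \cite[Section 7.2]{humphreys}, a contradiction.
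\end{proof}

\begin{prop}\label{prop:isotropic}
Assume that $\met$ is effective and $\ell\leq2$. If $\frb\subseteq\gs$ is a totally isotropic ideal of $\frg$, then $[\frf,\frb]=\zsp$.
\end{prop}

\begin{proof}
The codimension of $\frb^\perp$ in $\frg$ is $\dim\frb/(\frb\cap\frg^\perp)$, which is at most $\ell\leq2$. Let $Y\in\frg$ with $Y\notin\frb^\perp$, and consider the vector $\lambda=\langle Y,\cdot\,\rangle|_{\frb}$ of the $\frg$-module $\frb^*$. For $X\in\frg$ and $B\in\frb$, equation \eqref{eq:assoc} yields
\[
(X\lambda)(B)=\langle Y,[B,X]\rangle=\langle[Y,B],X\rangle .
\]
This vanishes for $X\in\frb^\perp$, because $\frb$ is an ideal, and for $X=Y$, because $\ad(B)$ is skew. So $\lambda$ is annihilated by $\frb^\perp\oplus\RR Y$, a subspace of codimension at most one. Lemma \ref{lem:orbit} gives $\frf\lambda=\zsp$, which means $Y\perp[\frf,\frb]$. The same is trivially true for $Y\in\frb^\perp$. Therefore
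\[
[\frf,\frb]\subseteq\frb\cap\frg^\perp .
\]
By this inclusion and \eqref{eq:kernel}, $\frb\cap\frg^\perp$ is an ideal of $\frg=\frf+\gs$. It is zero since the form is effective.
\end{proof}

\subsection{The action of the Levi subalgebra on the radical}
The next lemma supplies the totally isotropic ideals. It holds for any index.

\begin{lem}\label{lem:step}
Let $\frc\subseteq\gs$ be an ideal of $\frg$ such that $\frf$ centralizes $[\frc,\frc]$. Then $\frc\cap\frc^\perp$ is a totally isotropic ideal of $\frg$ which contains $[\frf,\frc]$.
\end{lem}

\begin{proof}
By part (1) of Theorem \ref{mthm:invariance}, $\frg$ acts on $\frc$ by skew operators, so $\frc\cap\frc^\perp$ is an ideal. Let $F_1,F_2\in\frf$ and $U,V\in\frc$. Using the Jacobi identity, the skewness of $\ad(F_2)$ on $\frc$, and \eqref{eq:assoc}, we find
\begin{align*}
\langle[[F_1,F_2],U],V\rangle
&=\langle[F_1,[F_2,U]],V\rangle+\langle[F_1,U],[F_2,V]\rangle\\
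&=\langle F_1,[[F_2,U],V]+[U,[F_2,V]]\rangle\\
&=\langle F_1,[F_2,[U,V]]\rangle=0 .
\end{align*}
As $\frf=[\frf,\frf]$, this proves $[\frf,\frc]\perp\frc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm:smallindex}]
Let $\frc$ be a term of the derived series of $\frr$. It is an ideal of $\frg$. If $\frf$ centralizes $[\frc,\frc]$, then Lemma \ref{lem:step} and Proposition \ref{prop:isotropic} give $[\frf,[\frf,\frc]]=\zsp$. Since $\frf=[\frf,\frf]$, the Jacobi identity shows that $\frf$ centralizes $\frc$. The derived series ends in $\zsp$, so $[\frf,\frr]=\zsp$ by descending induction. This proves (1).

The subspace $\frg^\perp\cap\gs$ is centralized by $\frk$ according to (1), and it is stable under $\gs$ by \eqref{eq:kernel}. It is thus an ideal of $\frg$, and hence zero. In particular $\frg^\perp\cap\frr=\zsp$. By \eqref{eq:kernel} again, $\frg^\perp$ lies in the centralizer of $\gs$, which is $\frk\times\frz(\frr)$. This proves (2).

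Finally, \eqref{eq:assoc} shows that $X\perp[U,\frg]$ whenever $X\in\frg$ commutes with $U\in\gs$. Hence $\frk\times\frr$ is orthogonal to $[\frs,\frs]=\frs$, and $\frk$ is orthogonal to $[\frr,\frr]$. This proves (3).
\end{proof}

\begin{remark}
The bound on $\ell$ enters only through the estimate $\dim\frf\lambda\leq\ell-1$ in the proof of Proposition \ref{prop:isotropic}. For the cotangent algebra $\fsl_2(\RR)\ltimes\fsl_2(\RR)^*$ with its dual pairing, $\ell=3$, the estimate is attained for $\frb=\fsl_2(\RR)^*$, and Theorem \ref{mthm:smallindex} fails (see \cite[Section 8]{BGZ}).
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS}
S.~Adams, G.~Stuck,
\emph{The isometry group of a compact Lorentz manifold, I},
Invent. Math. 129 (1997), 239--261.

\bibitem{BG}
O.~Baues, W.~Globke,
\emph{Rigidity of compact pseudo-Riemannian homogeneous spaces for solvable Lie groups},
Int. Math. Res. Not. 2018, 3199--3223; arXiv:1507.02575.

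\bibitem{BGZ}
O.~Baues, W.~Globke, A.~Zeghib,
\emph{Isometry Lie algebras of indefinite homogeneous spaces of finite volume},
Proc. London Math. Soc. (3) 119 (2019), 1115--1148; arXiv:1803.10436.

\bibitem{BGZ2}
O.~Baues, W.~Globke, A.~Zeghib,
\emph{Simply connected indefinite homogeneous spaces of finite volume},
arXiv:1807.02430.

\bibitem{BGZ3}
O.~Baues, W.~Globke, A.~Zeghib,
\emph{Rigidity of pseudo-Hermitian homogeneous spaces of finite volume},
arXiv:2006.05780.

\bibitem{borel}
A.~Borel,
\emph{Linear Algebraic Groups},
second edition, Springer, 1991.

\bibitem{humphreys}
J.~E.~Humphreys,
\emph{Introduction to Lie Algebras and Representation Theory},
Springer, 1972.

\bibitem{jacobson}
N.~Jacobson,
\emph{Lie Algebras},
Interscience, 1962.

\bibitem{KO}
I.~Kath, M.~Olbrich,
\emph{Metric Lie algebras with maximal isotropic centre},
Math. Z. 246 (2004), 23--53.

\bibitem{knapp}
A.~W.~Knapp,
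\emph{Lie Groups Beyond an Introduction},
second edition, Birkh\"auser, 2002.

\bibitem{zeghib}
A.~Zeghib,
\emph{Sur les espaces-temps homog\`enes},
Geom. Topol. Monogr. 1 (1998), 551--576.

\end{thebibliography}

\end{document}
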